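\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\gb{\mathfrak{b}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cY{\mathcal{Y}}
\newcommand\sff{\mathsf{f}}
\newcommand\sfh{\mathsf{h}}
\newcommand\sfd{\mathsf{d}}
\newcommand\sfB{\mathsf{B}}
\newcommand\sfC{\mathsf{C}}
\newcommand\sfR{\mathsf{R}}
\newcommand\jb[1]{\langle #1\rangle}
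\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[SPDEs with growing coefficients in the stochastic part]
{Nonlinear filters and SPDEs with growing coefficients in the
stochastic part in $W^{1}_{p}$ spaces without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Krylov's unweighted $W^{1}_{p}$-theory, $p\geq2$, of divergence
form SPDEs with growing coefficients to the case where the zeroth-order
coefficient $\nu$ of the stochastic part grows as well. The theory holds
when the potential $c$ dominates $(p-1)|\nu|^{2}/2$, and this constant is
optimal. If $c$ only dominates $(r-1)|\nu|^{2}/2$, $0<r<p$, the equation
is still uniquely solvable, pathwise and without weights, provided the
local norms of the initial value are summable to the power $r$. This
power is optimal too. The results apply to Zakai's equation with
nonlinear unbounded drifts and correlated noises.
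\end{abstract}

\maketitle

\section{Introduction}

Our subject is the equation
\begin{equation}\label{eq}
du_{t}=(L_{t}u_{t}-\lambda u_{t}+D_{i}f^{i}_{t}+f^{0}_{t})\,dt
+(\sigma^{ik}_{t}D_{i}u_{t}+\nu^{k}_{t}u_{t}+g^{k}_{t})\,dw^{k}_{t}
\end{equation}
in $\bR^{d}$, where
$$
L_{t}u=D_{i}(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u)+b^{i}_{t}D_{i}u-c_{t}u .
$$
Krylov \cite{Kr} proved that \eqref{eq} is uniquely solvable in the
unweighted space $W^{1}_{p}$, $p\geq2$, if $a$ is VMO in $x$, $\sigma$ is
uniformly continuous in $x$, $c\geq0$, and $\gb,b,c$ have bounded mean
oscillations on balls of a fixed radius. Thus $\gb,b,c$ may grow linearly,
but $\nu$ must be bounded. This restriction excludes the motivating
example, since in Zakai's equation $\nu$ is essentially the drift of the
observation. In \cite{Kr} the Kalman--Bucy filter is reached by dividing
by an explicit Gaussian solution, which requires drifts affine in $x$ and
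an initial density with Gaussian decay.

Here we let $\nu$ grow. To describe the results, suppose that $\gb$ and $b$
are Lipschitz in $x$ and that, for some constants $K$ and $\theta$,
\begin{equation}\label{model}
|D\nu|^{2}+|Dc|\leq K(1+|c|+|\nu|^{2}),\qquad c\geq\theta|\nu|^{2}.
\end{equation}
This admits polynomial and exponential growth.

(i) If $\theta>(p-1)/2$, the existence, uniqueness, and estimate of
\cite{Kr} hold for the same class of data. There is also a result at the
endpoint $\theta=(p-1)/2$.

(ii) For every $\theta<(p-1)/2$ assertion (i) is false, even if no moments
of the solution are asked for.

(iii) If $\theta>(r-1)/2$ with $0<r<p$, there is a unique solution with
trajectories in $\cL_{p}((0,T),W^{1}_{p})$, provided that the local trace
norms of $u_{0}$ form an $\ell_{r}$-sequence and, for polynomially growing
coefficients, the free terms decay at a certain polynomial rate. Neither
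the exponent $r$ nor the rate can be improved.

With $r<1$, assertion (iii) needs no lower bound on $c\geq0$ in terms of
$\nu$, so it applies directly to Zakai's equation. We obtain the
conclusions of the main filtering theorem of \cite{Kr} for nonlinear
drifts. For Lipschitz drifts, Gaussian decay of the initial density is
replaced by $\ell_{1}$-summability of its local norms, and for positive
times any initial density will do. Our results add something for bounded
$\nu$ as well: Assumption 3.5 of \cite{Kr} is not needed for existence, and
the solutions are continuous in $\cL_{p}$, which was left open there.

The unweighted theory for $p=2$ and for deterministic equations is due to
Krylov \cite{Kr2}, \cite{KrPDE}. SPDEs with unbounded coefficients in
weighted Hilbert spaces were treated by Gy\"ongy and Krylov \cite{GK}.
For Zakai's equation with unbounded coefficients see \cite{BBH} and
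\cite{Fl}. Among recent papers, \cite{SZY} works in exponentially weighted
$\cL_{2}$-spaces and \cite{XXY} with measure-valued solutions, both for
independent noises. We know of no earlier unweighted $W^{1}_{p}$-theory of
\eqref{eq} with growing $\nu$.

We borrow from \cite{KP} and \cite{Kr} the use of cut-off functions carried
by the drift, and from \cite{Kr} the treatment of a potential by stopping.
The number $(p-1)/2$ is the classical threshold for the $p$th moment of
geometric Brownian motion (compare \cite{BV}). The main new tool is a
family of random weights, one for each moving cell. Each weight converts
the local value of $\nu$ into a Girsanov density, while neighbouring
weights stay comparable. The weights play the part of the Gaussian
solution of \cite{Kr} and do not appear in the statements. The iteration
which produces them is modelled on that of Rubio de Francia \cite{RF}.

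Section \ref{s2} fixes the notation and Section \ref{s3} states the results
on SPDEs. Section \ref{s4} treats a model equation and Section \ref{s5}
the localization. In Section \ref{s6} we construct the weights and prove
the solvability theorems. Section \ref{s7} contains the counterexamples.
The filtering theorem is stated in Section \ref{s8} and proved in
Section \ref{s9}.

\section{General setting}\label{s2}

We work on a complete probability space with a complete filtration
$\{\cF_{t}\}$ and independent $\{\cF_{t}\}$-Wiener processes $w^{k}_{t}$,
$k\geq1$. The coefficients and free terms of \eqref{eq} are measurable
with respect to the product of the predictable and Borel $\sigma$-fields,
$\sigma^{i\cdot},\nu,g$ are $\ell_{2}$-valued, initial values are
$\cF_{0}$-measurable, and $\tau$ is a stopping time. Repeated indices
$i,j,k$ of coefficients are summed. We write $|\cdot|$ and a dot for norms
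and scalar products in $\bR^{d}$ and $\ell_{2}$, and put
$(\sigma\nu)^{i}=\sigma^{ik}\nu^{k}$ and $\jb{x}=(1+|x|^{2})^{1/2}$.
The ball of radius $\rho$ about $x$ is $B_{\rho}(x)$, and
$B_{\rho}=B_{\rho}(0)$.

Fix $p\in[2,\infty)$ and let $p'=p/(p-1)$. The symbol $\|\cdot\|$ without
a subscript is the norm of $\cL_{p}=\cL_{p}(\bR^{d})$. The spaces
$\bL_{p}(\tau)$ and $\bW^{1}_{p}(\tau)$ consist of the predictable
functions with finite $E\int_{0}^{\tau}\|u_{t}\|^{p}dt$ and
$E\int_{0}^{\tau}\|u_{t}\|^{p}_{W^{1}_{p}}dt$, respectively.

\begin{definition}\label{dsol}
A solution of \eqref{eq} on $[0,\tau]$ with initial value $u_{0}$ is a
predictable $W^{1}_{p}$-valued function $u$ such that
$\int_{0}^{\tau\wedge T}\|u_{t}\|^{p}_{W^{1}_{p}}dt<\infty$ (a.s.) for all
$T<\infty$ and, for each $\phi\in C^{\infty}_{0}$ and almost all
$(\omega,t)$ with $t\leq\tau$,
\begin{multline*}
(u_{t},\phi)=(u_{0},\phi)
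+\int_{0}^{t}(\sigma^{ik}_{s}D_{i}u_{s}+\nu^{k}_{s}u_{s}+g^{k}_{s},\phi)
\,dw^{k}_{s}\\
+\int_{0}^{t}\big[(b^{i}_{s}D_{i}u_{s}-(c_{s}+\lambda)u_{s}+f^{0}_{s},\phi)
-(a^{ij}_{s}D_{j}u_{s}+\gb^{i}_{s}u_{s}+f^{i}_{s},D_{i}\phi)\big]\,ds .
\end{multline*}
\end{definition}

No moments are required, so this class is wider than that of \cite{Kr}.
We call a solution continuous in $\cL_{s}$ if it has a version with
continuous $\cL_{s}$-valued trajectories. We then use that version, for
which the identity holds for all $t$.

For bounded $\tau$, \emph{localization} means replacing $\tau$ by stopping
times $\tau_{n}\leq\tau$ which equal $\tau$ for large $n$ (a.s.), and
restricting to events in $\cF_{0}$ which increase to $\Omega$. It makes
any given continuous adapted process bounded.

For $\lambda\geq1$ put $T_{t}=e^{t(\Delta-\lambda/4)}$ and
$$
|v|_{\lambda}^{p}=\|Dv\|^{p}+\lambda^{p/2}\|v\|^{p},\qquad
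[v]_{\lambda}^{p}=\int_{0}^{\infty}|T_{t}v|_{\lambda}^{p}\,dt .
$$
Let $X$ be the space with norm $[\,\cdot\,]_{1}$. It is the Slobodetskii
space $W^{1-2/p}_{p}$ (see \cite{Tr}), and the space of initial data in
\cite{Kr} is $\cL_{p}(\Omega,\cF_{0},X)$. By scaling,
\begin{equation}\label{slob}
[v]_{\lambda}^{p}\asymp\lambda^{p/2-1}\|v\|^{p}+I_{p>2}
\iint_{|x-y|\leq\lambda^{-1/2}}\frac{|v(x)-v(y)|^{p}}{|x-y|^{d+p-2}}\,dxdy
\end{equation}
with constants depending only on $d,p$. The same holds for
$\ell_{2}$-valued $v$, as one sees by taking Gaussian linear combinations
of the components. Hence, for scalar or $\ell_{2}$-valued $\phi$,
\begin{equation}\label{mult}
[\phi v]_{\lambda}\leq
N(d,p)\big(\sup|\phi|+\lambda^{-1/2}\sup|D\phi|\big)[v]_{\lambda}.
\end{equation}
It also follows from \eqref{slob} that, if $\sum_{l}(\zeta^{l})^{2}=1$, at
most $2^{d}$ terms are nonzero at each point, and
$|D\zeta^{l}|\leq\lambda^{1/2}$, then
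\begin{equation}\label{part}
\sum_{l}[\zeta^{l}v]^{p}_{\lambda}\asymp[v]^{p}_{\lambda}.
\end{equation}
The same is true for $|\cdot|_{\lambda}$ and $\|\cdot\|$.

Fix a nonnegative $\zeta\in C^{\infty}_{0}((-1,1)^{d})$ such that $\zeta=1$
on $B_{1/4}$ and $\sum_{l\in\bZ^{d}}\zeta^{2}(x-l)=1$. For $s>0$ define the
space $X_{s}$ by
$$
\|v\|_{X_{s}}^{s}=\sum_{l\in\bZ^{d}}\|\zeta(\cdot-l)v\|_{X}^{s}.
$$
These spaces increase with $s$, and $X_{p}=X$.

\section{Main results for SPDEs}\label{s3}

Fix $\delta,\rho_{0},\rho_{1}\in(0,1]$, $K\geq1$, and a nondecreasing
function $\kappa$ with $\kappa(0+)=0$ and $\kappa(s)\geq s$. Fix also
$q=q(d,p)\geq\max(d,p)$, with $q>d$ if $p=d$. The parameters
$\gamma_{a},\gamma_{b}\in(0,1]$ are specified below. The conditions on $a$
and $\sigma$ are those of \cite{Kr}.

\begin{assumption}\label{a1}
For all values of the arguments, $\xi\in\bR^{d}$, and $\rho\leq\rho_{0}$,
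$$
(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk})\xi^{i}\xi^{j}\geq\delta|\xi|^{2},
\quad|a^{ij}|\leq\delta^{-1},\quad
|\sigma^{i\cdot}_{t}(x)-\sigma^{i\cdot}_{t}(y)|\leq\kappa(|x-y|),
$$
$$
\rho^{-2d-2}\int_{t}^{t+\rho^{2}}\sup_{x}\int_{B_{\rho}(x)}
\int_{B_{\rho}(x)}|a^{ij}_{s}(y)-a^{ij}_{s}(z)|\,dydz\,ds\leq\gamma_{a}.
$$
\end{assumption}

\begin{definition}
We write $h\in\cK$ if, for all $\omega,x$, the function
$\int_{B_{1}(x)}|h_{t}|\,dy$ is locally of class $\cL_{p'}$ on
$[0,\infty)$ and, for all $t$,
$$
\int_{B_{\rho_{1}}(x)}\int_{B_{\rho_{1}}(x)}|h_{t}(y)-h_{t}(z)|^{q}\,dydz
\leq KI_{q>d}+\rho_{1}^{d}\gamma_{b}.
$$
\end{definition}

This is the class to which $\gb,b,c$ belong in \cite{Kr}. For $q>d$ and
suitable $K$, the last inequality holds for the sum of a bounded function
and a function uniformly Lipschitz in $x$. The next assumption contains a
parameter $r\in(0,p]$.

\begin{assumption}[$r$]\label{a2}
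There are a predictable function $\mu=\mu_{t}(x)\geq1$ and predictable
decompositions
$$
\nu=\nu^{\circ}+\nu',\qquad b+(r-1)\sigma\nu=b^{\circ}+b',\qquad
c-\tfrac{r-1}{2}|\nu|^{2}=\mu^{2}+c^{\circ}+c'
$$
with the following properties.

(i) $\gb,b^{\circ},c^{\circ}\in\cK$ and $c^{\circ}\geq0$.

(ii) $\mu$ and $\nu^{\circ}$ are locally Lipschitz in $x$, and
$$
|D\mu|+|D\nu^{\circ}|+|b'|+|c'|\leq K\mu,\qquad|\nu'|\leq K,
$$
$$
|b'_{t}(x)-b'_{t}(y)|\leq K+K\kappa(|x-y|)\mu_{t}(x)\quad\text{if }|x-y|\leq1.
$$

(iii) For each $\omega$, $\mu_{t}(0)$ and $|\nu_{t}(0)|$ are locally
bounded on $[0,\infty)$.
\end{assumption}

By (ii),
\begin{equation}\label{exp}
\mu_{t}(y)\leq\mu_{t}(x)e^{K|x-y|},\qquad
|\nu^{\circ}_{t}(y)-\nu^{\circ}_{t}(x)|\leq\mu_{t}(x)e^{K|x-y|}.
\end{equation}
So $\mu$ and $\nu$ are locally bounded in $(t,x)$. Since $q\geq p'$, the
functions $\gb,b,c$ are locally of class $\cL_{p'}$ in $(t,x)$. Thus the
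terms containing $u$ in Definition \ref{dsol} make sense. We put
$$
\hat f=f^{0}+(r-1)\,\nu\cdot g .
$$

\begin{remark}\label{rex}
Assumption \ref{a2}\,($r$) holds, after increasing $K$, in each of the
following cases.

(a) $\gb,b,c\in\cK$, $c\geq0$, and $\nu$ is bounded. This is the setting of
Theorem 3.1 of \cite{Kr}. Take $\mu=1$, $\nu^{\circ}=0$, $b^{\circ}=b$,
$c^{\circ}=c$.

(b) $\gb,b\in\cK$, \eqref{model} holds with $\theta>(r-1)/2$, and
$c_{t}(0),\nu_{t}(0)$ are locally bounded. Take $\nu^{\circ}=\nu$,
$b^{\circ}=b$, $c^{\circ}=0$, and
$\mu^{2}=1+c-\frac{r-1}{2}|\nu|^{2}\asymp1+|c|+|\nu|^{2}$.

(c) $\nu$ is uniformly Lipschitz in $x$, $\nu_{t}(0)$ is locally bounded,
the functions $\gb$, $b+(r-1)\sigma\nu$, and $c-\frac{r-1}{2}|\nu|^{2}$
belong to $\cK$, and the last one is nonnegative. Take $\mu=1$.

In (a) and (b) we have $|\nu|\leq N\mu$, so $\hat f$ can be replaced by
$f^{0}$ in the theorems below, at the price of a constant factor.
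\end{remark}

\begin{theorem}\label{t1}
There are constants $\gamma_{a}=\gamma_{a}(d,\delta,p)$, $\gamma_{b}$ and
$N$ depending only on $d,\delta,p,\kappa,\rho_{0}$, and $\lambda_{0}\geq1$
depending also on $\rho_{1},K$, with the following property. Let
Assumptions \ref{a1} and \ref{a2} hold with $r=p$, and let
$\lambda\geq\lambda_{0}$,
$$
u_{0}\in\cL_{p}(\Omega,\cF_{0},X),\qquad
f^{1},\dots,f^{d},\ g,\ \hat f/\mu\in\bL_{p}(\tau).
$$
Then \eqref{eq} has a unique solution on $[0,\tau]$. It is continuous in
$\cL_{p}$, and
\begin{multline}\label{main}
\lambda^{1/2}\|u\|_{\bL_{p}(\tau)}+\|Du\|_{\bL_{p}(\tau)}
\leq N\Big(\sum_{i=1}^{d}\|f^{i}\|_{\bL_{p}(\tau)}+\|g\|_{\bL_{p}(\tau)}\\
+\|(\lambda+\mu^{2})^{-1/2}\hat f\|_{\bL_{p}(\tau)}
+\big(E[u_{0}]^{p}_{\lambda}\big)^{1/p}\Big).
\end{multline}
\end{theorem}

By Remark \ref{rex}(a) this contains Theorems 3.1 and 3.3 of \cite{Kr}.
The only difference in the estimate is the last term, in which
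$[u_{0}]_{\lambda}\leq N\|u_{0}\|_{X}+N\lambda^{1/2-1/p}\|u_{0}\|$. The heat
equation shows that this dependence on $\lambda$ is necessary, although it
is not displayed in \cite{Kr}.

\begin{remark}
In general $\hat f$ cannot be replaced by $f^{0}$ in \eqref{main}. Take one
Wiener process, a constant $\nu$, $L=\Delta-\frac{p-1}{2}\nu^{2}$,
$\sigma=0$, $\tau=1$, $u_{0}=f^{j}=0$, and $g_{t}=Z_{t}^{1/p}\phi$, where
$\phi\in C_{0}^{\infty}$ and $Z_{t}=\exp(p\nu w_{t}-p^{2}\nu^{2}t/2)$. Then
$\|g\|_{\bL_{p}(1)}=\|\phi\|$. Under the measure $Z_{1}P$ the mean of
$Z_{t}^{-1/p}u_{t}$ is $(p-1)\nu\int_{0}^{t}e^{s(\Delta-\lambda)}\phi\,ds$.
Hence $\|u\|_{\bL_{p}(1)}\to\infty$ as $\nu\to\infty$.
\end{remark}

\begin{remark}
For $p>2$ the condition $|D\mu|\leq K\mu$ cannot be relaxed to
$|D\mu|\leq\mu\,h(\mu)$ with $h(\infty)=\infty$. Consider
$\partial_{t}u=\Delta u-(\lambda+\mu^{2})u$ with
$0\neq u_{0}\in C_{0}^{\infty}$, where $\mu^{2}=R^{2}(2+\sin\xi x^{1})$ for
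$t\leq R^{-2}$ and $\mu=1$ afterwards. The relaxed condition holds for each
$\xi$ once $R$ is large. As $R\to\infty$, $u_{R^{-2}}$ tends in $\cL_{p}$ to
$u_{0}\exp(-2-\sin\xi x^{1})$. Estimate \eqref{main} would bound the
$X$-norm of this function uniformly in $\xi$, which is impossible.
\end{remark}

From now on $\gamma_{a},\gamma_{b}$ are those of Theorem \ref{t1}. Put
$$
\cN(u)=\sup_{t\leq\tau}\|u_{t}\|
+\Big(\int_{0}^{\tau}\|u_{t}\|^{p}_{W^{1}_{p}}\,dt\Big)^{1/p}.
$$

\begin{theorem}\label{t2}
Let $0<r<p$, let Assumptions \ref{a1} and \ref{a2}\,($r$) hold, and let
$\tau\leq T<\infty$ and $\lambda=0$. Then \eqref{eq} has at most one
solution for any data. Suppose that $u_{0}\in X_{r}$ (a.s.).

(i) If $f^{j}=g=0$, a solution exists and, for all $R>0$,
$$
P(\cN(u)>R)\leq NR^{-r}E\|u_{0}\|^{r}_{X_{r}},\qquad
N=N(d,\delta,p,r,\kappa,\rho_{0},\rho_{1},K,T).
$$

(ii) Let $k\geq0$ and let $(\mu+|\nu|)\jb{x}^{-k}$ be bounded on
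$[0,T]\times\bR^{d}$ (a.s.). A solution exists if
$\jb{x}^{\alpha}(f^{1},\dots,f^{d},g,\hat f/\mu)
\in\cL_{p}((0,\tau)\times\bR^{d})$ (a.s.) for some
$$
\alpha>\alpha_{0}:=(d+2k)\Big(\frac1r-\frac1p\Big).
$$

In both cases the solution is continuous in $\cL_{s}$ for
$\max(r,1)\leq s\leq p$.
\end{theorem}

\begin{theorem}\label{t3}
Let $0<r<p$ and $T\in(0,\infty)$.

(i) Let $d=1$ and $s>r$. There is a nonrandom probability density
$u_{0}\in X_{s}$ for which the equation
\begin{equation}\label{cex}
du_{t}=\big(D^{2}u_{t}-\tfrac{r-1}{2}x^{2}u_{t}\big)\,dt+xu_{t}\,dw^{1}_{t}
\end{equation}
has no solution on $[0,T]$.

(ii) For any $d\geq1$, $k>0$, and $0\leq\alpha<\alpha_{0}$, assertion (ii)
of Theorem \ref{t2} is false, even for smooth coefficients depending only
on $x$ and for $u_{0}=0$.
\end{theorem}

Equation \eqref{cex} falls under Remark \ref{rex}(c). Taking $s=p$ and $r$
close to $p$, we see that the constant $(p-1)/2$ in Theorem \ref{t1}
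cannot be lowered. We do not decide the case $\alpha=\alpha_{0}$. Also, in
the example for (ii) $\nu$ is not globally Lipschitz, and for Lipschitz
$\nu$ a smaller $\alpha$ may suffice.

\section{A model equation}\label{s4}

We rely on the following special case of Theorems 3.1 and 3.3 of \cite{Kr},
which goes back to \cite{KrVMO}. It determines $\gamma_{a}$. The continuity
follows from \cite{KrIto} by localization.

\begin{theorem}[Krylov]\label{tK}
There are $\gamma_{a}(d,\delta,p)$ and constants $\lambda_{1}\geq1$, $N$
depending only on $d,\delta,p,\kappa,\rho_{0}$ such that the following
holds under Assumption \ref{a1}. Let $\gb=b=\nu=0$, let $c\geq0$ be
independent of $x$ and locally bounded in $t$, and let
$\lambda\geq\lambda_{1}$, $u_{0}=0$, $f^{j},g\in\bL_{p}(\tau)$. Then
\eqref{eq} has a unique solution in $\bW^{1}_{p}(\tau)$. It is continuous
in $\cL_{p}$, and
$$
E\int_{0}^{\tau}|u_{t}|_{\lambda}^{p}\,dt\leq NE\int_{0}^{\tau}
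\Big(\sum_{i=1}^{d}\|f^{i}_{t}\|^{p}+\|g_{t}\|^{p}
+\lambda^{-p/2}\|f^{0}_{t}\|^{p}\Big)dt .
$$
\end{theorem}

In this section and the next, $\tau\leq T<\infty$ and
$\lambda\geq4\lambda_{1}$. Unless stated otherwise, $N$ depends only on
$d,\delta,p,\kappa,\rho_{0}$. The right-hand sides of the equations of this
section integrate to continuous $H^{-1}_{p}$-valued processes, so their
solutions have versions which satisfy them for all $t$.

Let $m_{t}\geq0$ be predictable and locally bounded, and put
$M_{t}=(\lambda+m_{t}^{2})^{1/2}$. We take free terms $f^{i},g,h,F,G$ such
that
$$
\sfd_{t}:=\sum_{i=1}^{d}\|f^{i}_{t}\|^{p}+\|g_{t}\|^{p}+\|h_{t}\|^{p}
+m_{t}^{2}\big([F_{t}]_{\lambda}^{p}+[G_{t}]_{\lambda}^{p}\big)
$$
is integrable over $(0,\tau)$ (a.s.). Initial values belong to $X$ (a.s.).

\begin{lemma}\label{l1}
The equation
\begin{multline}\label{m1}
dv=\big[D_{i}(a^{ij}D_{j}v+f^{i})-\tfrac14M^{2}v+Mh+m^{2}F\big]dt\\
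+(\sigma^{ik}D_{i}v+g^{k}+mG^{k})\,dw^{k}
\end{multline}
has a unique solution on $[0,\tau]$. It is continuous in $\cL_{p}$, and
\begin{equation}\label{e1}
E[v_{\tau}]_{\lambda}^{p}+E\int_{0}^{\tau}|v_{t}|_{\lambda}^{p}\,dt
\leq NE[v_{0}]_{\lambda}^{p}+NE\int_{0}^{\tau}\sfd_{t}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Existence, uniqueness, and continuity follow from Theorem \ref{tK} after
subtracting $T_{t}v_{0}$ and localizing. For $t>\tau$ let
$a^{ij}=\delta^{ij}$ and set $\sigma$, $m$, and the free terms equal to
zero. Assumption \ref{a1} is preserved and $v_{\tau+t}=T_{t}v_{\tau}$. So the
left-hand side of \eqref{e1} equals
$E\int_{0}^{\infty}|v_{t}|^{p}_{\lambda}dt$. Write $v=v^{1}+v^{2}+v^{3}$,
where
\begin{align*}
dv^{1}&=(\Delta v^{1}-\tfrac14M^{2}v^{1}+m^{2}F)\,dt+mG^{k}dw^{k},
&v^{1}_{0}&=v_{0},\\
dv^{2}&=(\Delta v^{2}-\tfrac14M^{2}v^{2}+Mh)\,dt,&v^{2}_{0}&=0 .
\end{align*}

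For fixed $t,x$ the process $y_{s}=DT_{t-s}v^{1}_{s}(x)$, $s<t$, satisfies
$$
dy_{s}=m_{s}^{2}\big(-\tfrac14y_{s}+DT_{t-s}F_{s}\big)ds
+m_{s}DT_{t-s}G^{k}_{s}\,dw^{k}_{s}.
$$
By It\^o's formula and Young's inequality, the drift of $|y_{s}|^{p}$ is at
most $Nm_{s}^{2}(|DT_{t-s}F_{s}|^{p}+|DT_{t-s}G_{s}|^{p})$. The same holds
with $\lambda^{1/2}$ in place of $D$. Take expectations, integrate in $x$,
and let $s\uparrow t$. Fatou's lemma gives
$$
E|v^{1}_{t}|_{\lambda}^{p}\leq E|T_{t}v_{0}|_{\lambda}^{p}
+NE\int_{0}^{t}m_{s}^{2}\big(|T_{t-s}F_{s}|_{\lambda}^{p}
+|T_{t-s}G_{s}|_{\lambda}^{p}\big)ds .
$$
Integration in $t$ yields the required bound for $v^{1}$.

Let $P_{t}=e^{t\Delta}$. Then
$v^{2}_{t}=\int_{0}^{t}M_{s}\exp(-\frac14\int_{s}^{t}M^{2})P_{t-s}h_{s}\,ds$.
Since $\int_{0}^{t}M^{2}_{s}\exp(-\frac14\int_{s}^{t}M^{2})\,ds\leq4$, the
Cauchy--Schwarz inequality gives, pointwise,
$$
|Dv^{2}_{t}|^{2}\leq4\int_{0}^{t}|DP_{t-s}h_{s}|^{2}ds,\qquad
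|v^{2}_{t}|^{2}\leq4\int_{0}^{t}e^{-\lambda(t-s)/4}|P_{t-s}h_{s}|^{2}ds .
$$
To the first bound we apply the parabolic Littlewood--Paley inequality
\cite{KrLP}, valid for $p\geq2$:
$$
\int_{0}^{\infty}\!\!\int_{\bR^{d}}
\Big(\int_{0}^{t}|DP_{t-s}h_{s}|^{2}ds\Big)^{p/2}dxdt
\leq N(d,p)\int_{0}^{\infty}\|h_{t}\|^{p}dt .
$$
To the second we apply Jensen's inequality. Together they give
$\int|v^{2}_{t}|^{p}_{\lambda}dt\leq N\int\|h_{t}\|^{p}dt$.

Finally, $v^{3}$ solves \eqref{m1} with zero initial value, $h=F=G=0$, and
with $f^{i}+(a^{ij}-\delta^{ij})D_{j}(v^{1}+v^{2})$ and
$g+\sigma^{i\cdot}D_{i}(v^{1}+v^{2})$ in place of $f^{i}$ and $g$. It is
estimated by Theorem \ref{tK}.
\end{proof}

Now take also predictable processes $\beta_{t}\in\bR^{d}$ and
$\gamma_{t}\geq0$, locally of class $\cL_{p'}$, and a predictable locally
bounded $n_{t}\in\ell_{2}$. Put
$$
d\hat w^{k}=dw^{k}-(r-1)n^{k}dt,\qquad
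Z_{t}=\exp\Big(r\int_{0}^{t}n^{k}_{s}dw^{k}_{s}
-\frac{r^{2}}{2}\int_{0}^{t}|n_{s}|^{2}ds\Big).
$$
The model equation is
\begin{multline}\label{m2}
du=\big[D_{i}(a^{ij}D_{j}u+f^{i})+\beta^{i}D_{i}u
-(M^{2}+\gamma+\tfrac{r-1}{2}|n|^{2})u+Mh+m^{2}F\big]dt\\
+n^{k}u\,dw^{k}+(\sigma^{ik}D_{i}u+g^{k}+mG^{k})\,d\hat w^{k}.
\end{multline}
A positive continuous adapted process $\psi$ is called an \emph{admissible
weight} for $(m,n)$ if
$\psi_{t}Z_{t}^{p/r-1}\exp(-\frac p2\int_{0}^{t}M^{2}_{s}ds)$ is
nonincreasing on $[0,\tau]$. For $r=p$ the weight $\psi\equiv1$ is
admissible.

\begin{lemma}\label{l2}
Equation \eqref{m2} has a unique solution on $[0,\tau]$. It is continuous
in $\cL_{p}$ and, for every admissible $\psi$,
\begin{multline}\label{e2}
E\psi_{\tau}[u_{\tau}]^{p}_{\lambda}+E\int_{0}^{\tau}\psi_{t}
\big(|u_{t}|_{\lambda}^{p}+m_{t}^{2}[u_{t}]_{\lambda}^{p}\big)dt\\
\leq NE\psi_{0}[u_{0}]_{\lambda}^{p}+NE\int_{0}^{\tau}\psi_{t}\sfd_{t}\,dt .
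\end{multline}
\end{lemma}

\begin{proof}
By localization we may assume that $\int_{0}^{\tau}|n|^{2}dt$ is bounded,
and we set $n=0$ after $\tau$. Under $\tilde P=Z_{\tau}P$ the processes
$\tilde w^{k}_{t}=w^{k}_{t}-r\int_{0}^{t}n^{k}ds$ are independent Wiener
processes. Put
$$
R_{t}=Z_{t}^{-1/r}\exp\int_{0}^{t}(\gamma+\tfrac34M^{2})\,ds,\qquad
v_{t}(x)=R_{t}u_{t}\Big(x-\int_{0}^{t}\beta\,ds\Big).
$$
We have $dZ^{-1/r}=Z^{-1/r}(-n^{k}dw^{k}+\frac{r+1}{2}|n|^{2}dt)$. By the
product rule and the It\^o--Wentzell formula \cite{KrIW}, $u$ solves
\eqref{m2} if and only if $v$ solves \eqref{m1} driven by $\tilde w$, with
$a$, $\sigma$, and the free terms shifted in $x$, and the free terms
multiplied by $R_{t}$. The shift preserves Assumption \ref{a1} and all the
norms. So Lemma \ref{l1} gives everything except \eqref{e2}.

Let $H_{t}=\psi_{t}Z_{t}^{-1}R_{t}^{-p}$. Since $\psi$ is admissible,
$H_{t}\exp(\frac p4\int_{0}^{t}M^{2}ds)$ is nonincreasing. Hence
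$-dH_{t}\geq\frac p4m_{t}^{2}H_{t}\,dt$. For $s>0$ let
$\tau_{s}=\tau\wedge\inf\{t:H_{t}\leq s\}$. For Borel $\phi\geq0$,
$$
\int_{0}^{H_{0}}\phi(\tau_{s})\,ds=H_{\tau}\phi(\tau)
-\int_{0}^{\tau}\phi\,dH,\qquad
\int_{0}^{H_{0}}\!\!\int_{0}^{\tau_{s}}\phi\,dt\,ds=\int_{0}^{\tau}H\phi\,dt .
$$
Apply \eqref{e1} under $\tilde P$ to $vI_{H_{0}>s}$ on $[0,\tau_{s}]$ and
integrate over $s>0$. We get
\begin{multline*}
\tilde EH_{\tau}[v_{\tau}]_{\lambda}^{p}+\tilde E\int_{0}^{\tau}
H_{t}\big(|v_{t}|_{\lambda}^{p}+m_{t}^{2}[v_{t}]_{\lambda}^{p}\big)dt\\
\leq N\tilde EH_{0}[v_{0}]_{\lambda}^{p}
+N\tilde E\int_{0}^{\tau}H_{t}R_{t}^{p}\sfd_{t}\,dt .
\end{multline*}
This is \eqref{e2}, because $Z$ is the density process of $\tilde P$ and
$ZHR^{p}=\psi$.
\end{proof}

\section{Moving partitions of unity}\label{s5}

In this section Assumptions \ref{a1} and \ref{a2}\,($r$) hold. Constants
$N^{*}$ may depend also on $r,\rho_{1},K,T$, and the number $\rho$ chosen
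below, but not on $\lambda$. For $h\in\cK$ let $\bar h$ be its convolution
in $x$ with a standard mollifier supported in $B_{\rho_{1}}$. By Jensen's
inequality,
\begin{equation}\label{bar}
\|h_{t}-\bar h_{t}(x)\|_{\cL_{q}(B_{\rho_{1}}(x))}
\leq N^{*}I_{q>d}+N\gamma_{b}^{1/q},\qquad|D\bar h|+|D^{2}\bar h|\leq N^{*}.
\end{equation}
The second bound follows from the first, since the derivatives of the
mollifier have zero mean. For $h\in\cL_{q}$ and
$C=N\lambda^{(d/q-1)/2}\|h\|_{\cL_{q}}$,
\begin{equation}\label{sob}
\|hv\|\leq C|v|_{\lambda},\qquad
|(\lambda-\Delta)^{-1}(hv)|_{\lambda}\leq C\|v\| .
\end{equation}
Indeed, scaling reduces both to $\lambda=1$. By the choice of $q$ and the
H\"older and Sobolev inequalities, multiplication by $h$ maps $W^{1}_{p}$ to
$\cL_{p}$ and $W^{1}_{p'}$ to $\cL_{p'}$. By duality it maps $\cL_{p}$ to
$H^{-1}_{p}$.

For a set of free terms $\sff=(f^{0},\dots,f^{d},g)$ put
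$$
\|\sff_{t}\|_{*}^{p}=\sum_{i=1}^{d}\|f^{i}_{t}\|^{p}+\|g_{t}\|^{p}
+\|(\lambda+\mu_{t}^{2})^{-1/2}\hat f_{t}\|^{p}.
$$

Let $x_{t}$ be a continuous adapted $\bR^{d}$-valued process. Define
$$
m=\mu(x_{t}),\quad n=\nu^{\circ}(x_{t}),\quad\gamma=\bar c^{\circ}(x_{t}),
\quad\beta=(\bar\gb+\bar b^{\circ}+b')(x_{t}).
$$
With these processes \eqref{m2} has the form \eqref{eq}, with lower-order
coefficients
$$
\gb_{*}=\bar\gb(x_{t}),\qquad b_{*}=(\bar b^{\circ}+b')(x_{t})-(r-1)\sigma n,
$$
$$
c_{*}=m^{2}+\gamma+\tfrac{r-1}{2}|n|^{2},\qquad\nu_{*}=n .
$$
Let $0<\rho\leq\min(\rho_{1}/2,1/(8pK))$. Fix
$\chi^{0}\in C^{\infty}_{0}(B_{2})$ with $0\leq\chi^{0}\leq1$ and
$\chi^{0}=1$ on $B_{1}$, and put $\chi=\chi^{0}((x-x_{t})/\rho)$. The
\emph{equation frozen along} $x_{t}$ is \eqref{eq} with $\gb$ replaced by
$\gb_{*}+\chi(\gb-\gb_{*})$, and likewise for $b,c,\nu$. It coincides with
\eqref{eq} in $B_{\rho}(x_{t})$.

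\begin{lemma}\label{l3}
There are $\gamma_{b}=\gamma_{b}(d,\delta,p,\kappa,\rho_{0})$, and $\rho$,
$\lambda_{2}$ depending also on $\rho_{1},K$, with the following property.
Let $\lambda\geq\lambda_{2}$, let $\psi$ be admissible for $(m,n)$, let
$\sff_{t}$ vanish outside $B_{\rho}(x_{t})$, and suppose that
$$
I:=E\psi_{0}[v_{0}]^{p}_{\lambda}
+E\int_{0}^{\tau}\psi_{t}\|\sff_{t}\|_{*}^{p}\,dt<\infty .
$$
Then the frozen equation with data $v_{0},\sff$ has a unique solution $v$.
It is continuous in $\cL_{p}$ and, for all stopping times $\tau'\leq\tau$,
\begin{equation}\label{e3}
E\psi_{\tau'}\|v_{\tau'}\|^{p}
+E\int_{0}^{\tau}\psi_{t}|v_{t}|^{p}_{\lambda}\,dt\leq NI .
\end{equation}
\end{lemma}

\begin{proof}
In $B_{2\rho}(x_{t})$ we have $\mu\leq2m$ by \eqref{exp}, and therefore
\begin{equation}\label{osc}
|\mu-m|+|\nu^{\circ}-n|\leq2Km|x-x_{t}|\leq4K\rho m .
\end{equation}
We write the frozen equation as \eqref{m2}. The given free terms contribute
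$f^{i}$, $g$, and $Mh=\hat f-(r-1)(\nu-n)\cdot g$. If $\lambda\geq K^{2}$,
then $|\nu-n|\leq2M$ in $B_{\rho}(x_{t})$. So their contribution to
$\sfd_{t}$ is at most $N\|\sff_{t}\|_{*}^{p}$.

The terms containing $\chi$ give additional free terms, linear in $v$.
Write $dw=d\hat w+(r-1)n\,dt$ in $\chi(\nu-n)v\,dw$, and use
$$
c-c_{*}-(r-1)n\cdot(\nu-n)=\mu^{2}-m^{2}+\tfrac{r-1}{2}|\nu-n|^{2}
+c^{\circ}-\gamma+c'.
$$
The additional terms then fall into three groups. The first is
$$
mG=\chi(\nu^{\circ}-n)v,\qquad
m^{2}F=-\chi\big(\mu^{2}-m^{2}+\tfrac{r-1}{2}|\nu^{\circ}-n|^{2}\big)v .
$$
By \eqref{osc}, $F$ and $G$ are products of $v$ with functions bounded by
$NK\rho$ whose gradients are bounded by $NK$. So \eqref{mult} gives
$$
[F]_{\lambda}+[G]_{\lambda}\leq NK(\rho+\lambda^{-1/2})[v]_{\lambda}.
$$
The second group is $g=\chi\nu'v$ and
\begin{multline*}
Mh=\chi\big(b'-b'(x_{t})-(r-1)\sigma(\nu-n)\big)\cdot Dv\\
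-\chi\big(c'+\tfrac{r-1}{2}(|\nu-n|^{2}-|\nu^{\circ}-n|^{2})\big)v .
\end{multline*}
The factor of $Dv$ is at most $NK(1+\kappa(2\rho)m)$, and that of $v$ is at
most $NK^{2}m$. Hence
$$
\|g\|+\|h\|\leq N\big(K\kappa(2\rho)+K^{2}\lambda^{-1/2}\big)|v|_{\lambda}.
$$
The third group is the drift
$$
D_{i}\big(\chi(\gb^{i}-\gb^{i}_{*})v\big)
+\chi(b^{\circ}-\bar b^{\circ}(x_{t}))\cdot Dv-\chi(c^{\circ}-\gamma)v .
$$
Write its middle term as $\lambda U-\Delta U$. By \eqref{bar} and
\eqref{sob}, the whole expression has the form $D_{i}f^{i}+Mh$ with
$$
\sum_{i}\|f^{i}\|+\|h\|\leq
\big(N\gamma_{b}^{1/q}+N^{*}I_{q>d}\lambda^{(d/q-1)/2}\big)|v|_{\lambda},
$$
where $N^{*}$ does not depend on $r$ or $T$.

Given $\varepsilon>0$, we can thus choose $\gamma_{b}$, then $\rho$, and
then $\lambda_{2}$ so that the additional terms satisfy
$\sfd_{t}\leq\varepsilon(|v_{t}|^{p}_{\lambda}+m_{t}^{2}[v_{t}]^{p}_{\lambda})$.
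Take $\varepsilon$ small in terms of the constant in \eqref{e2}. Then
Lemma \ref{l2} and the contraction principle give a unique solution with
$$
E\int_{0}^{\tau}\psi_{t}
\big(|v_{t}|^{p}_{\lambda}+m_{t}^{2}[v_{t}]^{p}_{\lambda}\big)dt<\infty,
$$
and this quantity is at most $NI$. Every solution belongs to this class
after localization, because $[v]_{\lambda}\leq N|v|_{\lambda}$ and $m$ is
locally bounded. Finally, \eqref{e2} on $[0,\tau']$ and \eqref{slob} give
\eqref{e3}.
\end{proof}

We fix these $\gamma_{b}$ and $\rho$. Let $V=\bar\gb+\bar b^{\circ}$ and
define an adapted flow by
$$
\Phi_{t}(x)=x-\int_{0}^{t}V_{s}(\Phi_{s}(x))\,ds .
$$
By \eqref{bar}, for $t\leq T$ the maps $\Phi_{t}$ and $\Phi_{t}^{-1}$ have
first and second derivatives bounded by a constant $N^{*}_{0}$. Put
$\rho_{2}=\rho/(N_{0}^{*}\sqrt d)$ and, for $l\in\bZ^{d}$,
$$
x^{l}_{t}=\Phi_{t}(\rho_{2}l),\qquad
\zeta^{l}_{t}(x)=\zeta\big(\Phi_{t}^{-1}(x)/\rho_{2}-l\big).
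$$
For lattice points $|l|$ is the maximum norm, and $l\sim l'$ means
$|l-l'|\leq1$. The function $\zeta^{l}_{t}$ is supported in
$B_{\rho}(x^{l}_{t})$, and $\sum_{l'\sim l}(\zeta^{l'}_{t})^{2}=1$ near its
support. Moreover,
$$
\partial_{t}\zeta^{l}=V\cdot D\zeta^{l},\qquad
|D\zeta^{l}|+|D^{2}\zeta^{l}|\leq N^{*},\qquad
|x^{l}_{t}-x^{l'}_{t}|\leq\rho|l-l'| .
$$
We take $\lambda\geq\lambda_{2}$ so large that
$|D\zeta^{l}|\leq\lambda^{1/2}$. The processes $m,n,M,Z$ built from
$x^{l}_{t}$ are marked by the superscript $l$.

\begin{lemma}\label{l4}
Let $v$ solve, with free terms $\sff$, either \eqref{eq} or the equation
frozen along $x^{l}_{t}$. Then $\zeta^{l}v$ solves both equations with free
terms $\zeta^{l}\sff+\sfC^{l}(v,\sff)$. Here $\sfC^{l}$ is linear, vanishes
outside the support of $\zeta^{l}$, involves only the values of $v,Dv,\sff$
on that support, and
\begin{equation}\label{com}
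\|\sfC^{l}(v,\sff)\|_{*}\leq N^{*}\lambda^{-1/2}
\big(|v|_{\lambda}+\|\sff\|_{*}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $d(\zeta^{l}v)=\zeta^{l}dv+vV\cdot D\zeta^{l}dt$ in the weak sense.
To see this, mollify the equation in $x$, apply the ordinary product rule
at each $x$, integrate against a test function by the stochastic Fubini
theorem, and remove the mollification. Moving $\zeta^{l}$ under the
derivatives, we find that the components $f^{i}$, $g$, $f^{0}$ of
$\sfC^{l}$ are
$$
-a^{ij}vD_{j}\zeta^{l},\qquad-v\sigma^{i\cdot}D_{i}\zeta^{l},\qquad
-\big(f^{i}+a^{ij}D_{j}v+(\gb+b-V)^{i}v\big)D_{i}\zeta^{l}.
$$
The corresponding $\hat f$ is
$$
-\big(f^{i}+a^{ij}D_{j}v+(\gb+b^{\circ}-V)^{i}v+b'^{\,i}v\big)D_{i}\zeta^{l}.
$$
By \eqref{bar}, the norm of $\gb+b^{\circ}-V$ in
$\cL_{q}(B_{\rho}(x^{l}_{t}))$ is at most $N^{*}$. Now \eqref{com} follows
from \eqref{sob}, $|b'|\leq K\mu$, and
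$\|v\|\leq\lambda^{-1/2}|v|_{\lambda}$.
\end{proof}

Put $A=(4\cdot3^{d})^{p/r-1}$. We call $(\psi^{l})$ an \emph{admissible
family} if each $\psi^{l}$ is admissible for $(m^{l},n^{l})$,
$\psi^{l}\leq A\psi^{l'}$ on $[0,\tau]$ for $l\sim l'$, and
$\inf_{l}\inf_{t\leq\tau}\psi^{l}_{t}>0$ (a.s.). For such a family let
$$
\|\sff\|_{\psi}^{p}=\sum_{l}E\int_{0}^{\tau}\psi^{l}_{t}
\|\zeta^{l}_{t}\sff_{t}\|_{*}^{p}\,dt,\quad
\cI_{0}=\sum_{l}E\psi^{l}_{0}[\zeta^{l}_{0}u_{0}]_{\lambda}^{p},\quad
\cI=\cI_{0}+\|\sff\|^{p}_{\psi}.
$$
The norm $\|\cdot\|_{\psi}$ is a weighted $\cL_{p}$-norm of
$(f^{1},\dots,f^{d},g,\hat f)$, so it is complete.

\begin{lemma}\label{l5}
There is a constant $\lambda_{3}$ of type $N^{*}$ such that the following
holds for $\lambda\geq\lambda_{3}$ and every admissible family.

(i) If $\cI<\infty$, then \eqref{eq} has a solution $u$ which is continuous
in $\cL_{p}$. The series
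$\Sigma_{t}=\sum_{l}\psi^{l}_{t}\|\zeta^{l}_{t}u_{t}\|^{p}$ converges
uniformly on $[0,\tau]$ (a.s.), and, with
$N=N(d,\delta,p,r,\kappa,\rho_{0})$,
\begin{equation}\label{e5}
\sum_{l}E\int_{0}^{\tau}\psi^{l}_{t}|\zeta^{l}_{t}u_{t}|^{p}_{\lambda}\,dt
\leq N\cI,\qquad P\big(\sup_{t\leq\tau}\Sigma_{t}>R\big)\leq N\cI/R .
\end{equation}

(ii) If $\psi^{l}\leq e^{p|l|/r}$ for all $l$, then \eqref{eq} has at most
one solution.
\end{lemma}

\begin{proof}
(i) Given $\sfh$ with $\|\sfh\|_{\psi}<\infty$, let $v^{l}$ solve the
equation frozen along $x^{l}_{t}$ with data $\zeta^{l}_{0}u_{0}$ and
$\zeta^{l}\sfh$. Put
$$
u=\sum_{l}\zeta^{l}v^{l},\qquad
\sfR\sfh=\sum_{l}\sfC^{l}(v^{l},\zeta^{l}\sfh).
$$
For each $\omega$ these sums are locally finite in $(t,x)$. By
Lemma \ref{l4}, $u$ satisfies the identity of Definition \ref{dsol} with
data $u_{0}$ and $\sfh+\sfR\sfh$. Only neighbouring terms overlap, and their
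weights are comparable. So \eqref{com} and \eqref{e3} give
$$
\|\sfR\sfh\|^{p}_{\psi}\leq N\sum_{l}E\int_{0}^{\tau}\psi^{l}
\|\sfC^{l}(v^{l},\zeta^{l}\sfh)\|_{*}^{p}\,dt
\leq N^{*}\lambda^{-p/2}\big(\cI_{0}+\|\sfh\|^{p}_{\psi}\big).
$$
The map $\sfR$ is affine, and its linear part corresponds to $u_{0}=0$. If
$N^{*}\lambda^{-p/2}\leq2^{-p}$, the equation $\sfh+\sfR\sfh=\sff$ therefore
has a solution with $\|\sfh\|_{\psi}^{p}\leq N\cI$. Take this $\sfh$. The
quantities $I$ of Lemma \ref{l3} for the $v^{l}$, denoted $I_{l}$, satisfy
$\sum_{l}I_{l}\leq N\cI$.

We have $\psi^{l}|\zeta^{l}u|^{p}_{\lambda}\leq
N\sum_{l'\sim l}\psi^{l'}|v^{l'}|^{p}_{\lambda}$, and the same for
$\|\cdot\|$. This gives the first bound in \eqref{e5}. For a finite set
$J\subset\bZ^{d}$, apply \eqref{e3} at the time when the continuous process
$\sum_{l\in J}\psi^{l}\|v^{l}\|^{p}$ first reaches $[R,\infty)$. We obtain
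$$
P\Big(\sup_{t\leq\tau}\sum_{l\in J}\psi^{l}_{t}\|v^{l}_{t}\|^{p}>R\Big)
\leq\frac NR\sum_{l\in J}I_{l}.
$$
By monotone convergence this holds for all $J$. Taking $J=\bZ^{d}$ gives
the second bound, and taking $J=\{|l|>j\}$, $j\to\infty$, gives the uniform
convergence. Since the weights are bounded away from zero (a.s.), $u$ has
trajectories in $\cL_{p}((0,\tau),W^{1}_{p})$ and is continuous in
$\cL_{p}$.

(ii) Let $u$ be a solution with zero data. By localization we may assume
that $u\in\bW^{1}_{p}(\tau)$. Put
$a_{l}=E\int_{0}^{\tau}\psi^{l}|\zeta^{l}u|^{p}_{\lambda}dt$. Then
$\bar a:=\sup_{l}e^{-p|l|/r}a_{l}<\infty$. Since
$\sfC^{l}(u,0)=\sfC^{l}(\sum_{l'\sim l}(\zeta^{l'})^{2}u,0)$,
Lemmas \ref{l3} and \ref{l4} yield
$a_{l}\leq N^{*}\lambda^{-p/2}\sum_{l'\sim l}a_{l'}$. Hence
$\bar a\leq N^{*}\lambda^{-p/2}3^{d}e^{p/r}\bar a$, and $\bar a=0$ for large
$\lambda$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s6}

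\begin{proof}[Proof of Theorem \ref{t1}]
The family $\psi^{l}\equiv1$ is admissible. If $\tau\leq T$ and
$\lambda\geq\lambda_{3}(T)$, Lemma \ref{l5} and \eqref{part} give all the
assertions. Multiplication by an exponential of $t$ changes $\lambda$ at
will. So for any $\lambda$ and $\tau$ there is a unique solution, it is
continuous in $\cL_{p}$, and it lies in $\bW^{1}_{p}(\tau\wedge T)$ for all
$T<\infty$.

Let $\lambda\geq\lambda_{3}(2)$. Take a nonnegative
$\eta\in C^{\infty}_{0}(-1,1)$ with $\sum_{j\in\bZ}\eta^{p}(t-j)=1$. For
$j\geq0$ the function $\eta(t-j)u_{t}$ solves \eqref{eq} with the free terms
multiplied by $\eta(t-j)$ and with $\eta'(t-j)u_{t}$ added to $f^{0}$. Apply
to it the estimate for $T=2$, starting from time $(j-1)_{+}$, and sum the
$p$th powers over $j$. We obtain \eqref{main} on $[0,\tau\wedge T]$ with the
extra term $N\lambda^{-1/2}\|u\|_{\bL_{p}(\tau\wedge T)}$ on the right. This
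term is absorbed if $\lambda\geq2N$. Now let $T\to\infty$.
\end{proof}

Let $r<p$, $\tau\leq T$, and $\lambda=\lambda_{3}(T)$. We have to construct
admissible families. Put
$$
\cE^{l}_{t}=Z^{l}_{t}\exp\Big(-\frac r2\int_{0}^{t}(M^{l}_{s})^{2}ds\Big).
$$
Let $\cY^{l}$ be the cone of processes $Y=\cE^{l}H$, where $H\geq0$ is
continuous, adapted, and nondecreasing. If $Y>0$, then $\psi=Y^{1-p/r}$ is
admissible for $(m^{l},n^{l})$, because
$$
\psi\,(Z^{l})^{p/r-1}\exp\Big(-\frac p2\int_{0}^{t}(M^{l})^{2}ds\Big)
=H^{1-p/r}\exp\Big(-\frac r2\int_{0}^{t}(M^{l})^{2}ds\Big).
$$
With $J_{t}=H_{0}+\int_{0}^{t}\cE^{l}dH$ we have
$$
dY=Y\big(rn^{l}\cdot dw-\tfrac r2(M^{l})^{2}dt\big)+dJ .
$$
Define $\cost Y=EJ_{\tau}$. The cost is additive and positively
homogeneous, and $EY_{\tau'}\leq\cost Y$ for stopping times $\tau'\leq\tau$.
A positive continuous adapted process $S$ has the majorant
$$
(\cM^{l}S)_{t}=\cE^{l}_{t}\sup_{s\leq t}(S_{s}/\cE^{l}_{s}),\qquad
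\cM^{l}S\in\cY^{l}.
$$

\begin{lemma}\label{l6}
Let $S>0$ and $dS=S(\xi\cdot dw+\eta\,dt)+dI$, where $I$ is continuous,
adapted, and nondecreasing, with $I_{0}=S_{0}$. Then
$$
\cost\cM^{l}S\leq2EI_{\tau}+E\int_{0}^{\tau}S
\big(2\eta+\tfrac r2(M^{l})^{2}+|\xi-rn^{l}|^{2}\big)_{+}dt .
$$
In particular, $\cost\cM^{l}S\leq2\cost S$ if $0<S\in\cY^{l'}$ and
$l'\sim l$.
\end{lemma}

\begin{proof}
Let $Y=\cM^{l}S$ and $W=S^{2}/Y\leq S$. By It\^o's formula, up to a local
martingale,
$$
dW=W\big(2\eta+\tfrac r2(M^{l})^{2}+|\xi-rn^{l}|^{2}\big)dt
+2(S/Y)\,dI-(S/Y)^{2}dJ .
$$
The measure $dJ$ is carried by $\{S=Y\}$, so the last term is $-dJ$. Also
$W\geq0$ and $W_{0}=J_{0}=I_{0}$. Localizing and taking expectations gives
the first assertion.

If $S\in\cY^{l'}$, then $\xi=rn^{l'}$ and $2\eta=-r(M^{l'})^{2}$. By
\eqref{osc}, $m^{l}\leq(1+2K\rho)m^{l'}$ and
$|n^{l}-n^{l'}|\leq2K\rho m^{l'}$. Since $K\rho\leq1/(8p)$, we get
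$(M^{l})^{2}+2r|n^{l}-n^{l'}|^{2}\leq2(M^{l'})^{2}$, and the integrand
vanishes.
\end{proof}

\begin{lemma}\label{l7}
Let $0<Y^{l,0}\in\cY^{l}$ and $C:=\sum_{l}\cost Y^{l,0}<\infty$. Then there
are $Y^{l}\in\cY^{l}$ such that $Y^{l}\geq Y^{l,0}$,
$\sum_{l}\cost Y^{l}\leq2C$, and $\psi^{l}=(Y^{l})^{1-p/r}$ is an admissible
family. If $\cI<\infty$ for this family, the solution of Lemma \ref{l5} is
continuous in $\cL_{s}$ for $\max(r,1)\leq s\leq p$, and
\begin{equation}\label{e7}
P(\cN(u)>R)\leq N^{*}(C+\cI)R^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
Y^{l,j+1}=\frac1{4\cdot3^{d}}\sum_{l'\sim l}\cM^{l}Y^{l',j},\qquad
Y^{l}=\sum_{j\geq0}Y^{l,j}.
$$
By Lemma \ref{l6}, $\sum_{l}\cost Y^{l,j}\leq2^{-j}C$. In particular
$Y^{l}_{\tau}<\infty$ (a.s.). The processes $Y^{l,j}/\cE^{l}$ are
nondecreasing, so their series converges uniformly on $[0,\tau]$. Thus
$Y^{l}\in\cY^{l}$ and $\sum_{l}\cost Y^{l}\leq2C$. Since $\cM^{l}S\geq S$, we
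have $Y^{l'}\leq4\cdot3^{d}Y^{l}$ for $l'\sim l$, that is,
$\psi^{l}\leq A\psi^{l'}$. Stopping finite sums as in Lemma \ref{l5}, we get
\begin{equation}\label{sumY}
P\Big(\sup_{t\leq\tau}\sum_{l}Y^{l}_{t}>R^{r}\Big)\leq2CR^{-r}.
\end{equation}
Off this event all $\psi^{l}\geq R^{r-p}$. So the family is admissible and,
off the same event,
$$
\cN(u)^{p}\leq NR^{p-r}\Big(\sup_{t\leq\tau}\Sigma_{t}
+\sum_{l}\int_{0}^{\tau}\psi^{l}|\zeta^{l}u|_{\lambda}^{p}\,dt\Big).
$$
Together with \eqref{e5} and \eqref{sumY} this proves \eqref{e7}. By
H\"older's inequality,
$$
\sum_{|l|>j}\|\zeta^{l}u\|^{r}\leq
\Big(\sum_{|l|>j}\psi^{l}\|\zeta^{l}u\|^{p}\Big)^{r/p}
\Big(\sum_{l}Y^{l}\Big)^{1-r/p}\to0
$$
uniformly in $t$ as $j\to\infty$ (a.s.). The supports of the $\zeta^{l}$
have bounded volume and bounded overlap. Hence $\sum_{l}(\zeta^{l})^{2}u$
converges in $\cL_{s}$ uniformly in $t$, and $u$ is continuous in $\cL_{s}$.
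\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
After multiplying by $e^{-\lambda_{3}t}$ we may take $\lambda=\lambda_{3}$.
Suppose that numbers $\varepsilon_{l}>0$ satisfy
\begin{equation}\label{floor}
\sum_{l}\varepsilon_{l}\Big(1+\int_{0}^{T}
\big((M^{l})^{2}+|n^{l}|^{2}\big)dt\Big)<\infty\quad\text{(a.s.)}.
\end{equation}
Apply Lemma \ref{l6} to the constant processes $\varepsilon_{l}$. After
localization it gives $\sum_{l}\cost\cM^{l}\varepsilon_{l}<\infty$.

By \eqref{exp}, $M^{l}+|n^{l}|\leq2(M^{0}+|n^{0}|)e^{|l|/4}$. So
\eqref{floor} holds for $\varepsilon_{l}=e^{-|l|}$. Lemma \ref{l7} with
$Y^{l,0}=\cM^{l}\varepsilon_{l}$ gives an admissible family with
$\psi^{l}\leq e^{p|l|/r}$, and Lemma \ref{l5}(ii) proves uniqueness. Hence
it suffices to prove existence after localization, and we may assume that
$E\|u_{0}\|^{r}_{X_{r}}<\infty$.

Put $\xi_{l}=[\zeta^{l}_{0}u_{0}]^{r}_{\lambda}$. By \eqref{mult},
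$\sum_{l}\xi_{l}\leq N^{*}\|u_{0}\|^{r}_{X_{r}}$. If $Y^{l}_{0}\geq\xi_{l}$,
then $\psi^{l}_{0}[\zeta^{l}_{0}u_{0}]^{p}_{\lambda}\leq\xi_{l}$, so that
$\cI_{0}\leq\sum_{l}E\xi_{l}$.

For (i), apply Lemma \ref{l7} to
$Y^{l,0}=(\xi_{l}+\varepsilon2^{-|l|})\cE^{l}$, whose cost is
$E\xi_{l}+\varepsilon2^{-|l|}$, and let $\varepsilon\downarrow0$ in
\eqref{e7}.

For (ii), let $\varepsilon_{l}=\jb{l}^{-\alpha pr/(p-r)}$ and
$Y^{l,0}=\xi_{l}\cE^{l}+\cM^{l}\varepsilon_{l}$. The maps $\Phi_{t}$ are
uniformly bi-Lipschitz and $\sup_{t\leq T}|\Phi_{t}(0)|<\infty$. So
$\jb{x}\asymp\jb{l}$ in $B_{\rho}(x^{l}_{t})$, with random constants
independent of $l,t$. Since $\alpha pr/(p-r)>d+2k$, condition \eqref{floor}
holds. Also $\psi^{l}\leq\jb{l}^{\alpha p}$, and
$\sum_{l}\jb{l}^{\alpha p}\int_{0}^{\tau}\|\zeta^{l}\sff\|^{p}_{*}dt<\infty$
(a.s.). Localizing this sum as well, we get $C+\cI<\infty$, and
Lemma \ref{l7} applies.
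\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s7}

\begin{lemma}\label{l8}
Let $0<r<r'$ and $\beta\geq0$, and let $W^{1},W^{2},\dots$ be independent
Wiener processes. Then, as $n\to\infty$,
$$
n^{-p/r'}\sum_{j=1}^{n}\int_{1}^{\ln^{2}n}(1+t)^{-\beta}
e^{p(W^{j}_{t}-rt/2)}\,dt\to\infty\quad\text{in probability.}
$$
\end{lemma}

\begin{proof}
Take $r''\in(r,r')$ and $t_{0}=2\ln n/(rr'')$. The event that
$W^{j}\geq rt_{0}-1$ on $[t_{0},t_{0}+1]$ has probability at least
$e^{-r^{2}t_{0}/2-o(t_{0})}=n^{-r/r''-o(1)}$. So, with probability tending
to one, it occurs for some $j\leq n$. On this event the $j$th integral is
at least $e^{prt_{0}/2-o(t_{0})}=n^{p/r''-o(1)}$.
\end{proof}

Both parts of the theorem use the following argument. Suppose that the
equation is solvable for all data in one of the complete metric linear
spaces specified below. Solutions are unique by Theorem \ref{t2}, and
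limits in probability of solutions are solutions. By the closed graph
theorem, the solution depends continuously on the data, in probability in
$\cL_{p}((0,T),W^{1}_{p})$. Therefore $\int_{0}^{T}\|Du_{t}\|^{p}dt$ is
bounded in probability when the data range over a bounded set.

\begin{proof}[Proof of (i)]
Write $w=w^{1}$ and $\varphi_{R}(x)=R^{3/p-1}e^{-R^{2}(x-R)^{2}/2}$,
$R\geq1$. The inequality
$\|v\|_{X}\leq N\|v\|^{2/p}\|v\|_{W^{1}_{p}}^{1-2/p}$ gives
$\|\zeta(\cdot-l)\varphi_{R}\|_{X}\leq Ne^{-|l-R|}$. Also
$\|\varphi_{R}\|_{\cL_{1}}\leq NR^{-1/2}$. So
$(\alpha_{j})\mapsto\sum_{j\geq1}\alpha_{j}\varphi_{2^{j}}$ is a bounded map
from $\ell_{s}$ to $X_{s}\cap\cL_{1}$. Suppose that (i) is false. By
linearity, \eqref{cex} is then solvable for all these initial values, and
the above argument applies with the space $\ell_{s}$.

By It\^o's formula, the solution starting from $\varphi_{R}$ is
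$R^{3/p-1}u^{R}$, where
$$
u^{R}_{t}(R+y)=\exp\big(-\tfrac12A_{t}y^{2}-B_{t}y-C_{t}\big),\qquad
A_{0}=R^{2},\quad B_{0}=C_{0}=0,
$$
$$
dA=(r-2A^{2})\,dt,\qquad dB=(rR-2AB)\,dt-dw,
$$
$$
dC=(A-B^{2}+\tfrac r2R^{2})\,dt-R\,dw .
$$
For large $R$ we have $A\geq A_{*}:=\sqrt{r/2}$. Moreover
$|B_{t}|\leq rRt+2\sup_{s\leq t}|w_{s}|$. Since
$|By|\leq A_{*}y^{2}/4+B^{2}/A_{*}$, for $t\leq t_{*}(r)$ we get
\begin{equation}\label{tail}
\ln u^{R}_{t}(R+y)\leq-\tfrac14A_{*}y^{2}+N\sup_{s\leq1}w_{s}^{2}
+\sup_{s\geq0}\big(Rw_{s}-\tfrac r4R^{2}s\big).
\end{equation}
The last term is finite and its law does not depend on $R$. Next, as
$R\to\infty$, uniformly for $t$ in bounded intervals,
$$
R^{-2}A_{t/R^{2}}\to\frac1{1+2t},\quad B_{t/R^{2}}\to0,\quad
C_{t/R^{2}}+Rw_{t/R^{2}}\to\frac{rt+\ln(1+2t)}2 .
$$
Thus, with $h(t)=(1+2t)^{-1/2}(1-e^{-1/(2+4t)})$,
\begin{equation}\label{own}
u^{R}_{t/R^{2}}(R)-u^{R}_{t/R^{2}}(R+1/R)
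=\exp\big(Rw_{t/R^{2}}-rt/2\big)\,(h(t)+o(1)).
\end{equation}

Fix $n$. Let $R\to\infty$ along powers of two, put $R_{j}=R^{j}$, and let
$u$ start from $n^{-1/s}\sum_{j\leq n}\varphi_{R_{j}}$. The coefficient
sequence has norm one in $\ell_{s}$. H\"older's inequality on the disjoint
intervals $(R_{j},R_{j}+1/R_{j})$ gives, for large $R$,
$$
\int_{0}^{T}\|Du_{t}\|^{p}dt\geq\sum_{j=1}^{n}R_{j}^{p-3}\int_{1}^{\ln^{2}n}
\big|u_{t/R_{j}^{2}}(R_{j})-u_{t/R_{j}^{2}}(R_{j}+1/R_{j})\big|^{p}dt .
$$
By \eqref{tail}, the functions $u^{R_{i}}$ with $i\neq j$ contribute nothing
to the $j$th term in the limit. The processes $R_{j}w_{t/R_{j}^{2}}$ are
jointly Gaussian Wiener processes whose mutual covariances tend to zero. So,
by \eqref{own}, the right-hand side converges in law to
$$
n^{-p/s}\sum_{j=1}^{n}\int_{1}^{\ln^{2}n}h^{p}(t)\,e^{p(W^{j}_{t}-rt/2)}dt .
$$
These variables must then be bounded in probability uniformly in $n$. Since
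$h(t)\asymp(1+t)^{-3/2}$, this contradicts Lemma \ref{l8}.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $r<r_{1}<r'$ with $\alpha<(d+2k)(1/r'-1/p)$. Index the Wiener
processes by $l\in\bZ^{d}$. Let $a^{ij}=\delta^{ij}$, $\sigma=\gb=b=0$, and
$$
\nu^{l}(x)=2^{kJ}\zeta(x-l)\ \text{ if }2^{J}\leq1+|l|<2^{J+1},\qquad
c=\tfrac{r_{1}-1}{2}|\nu|^{2}.
$$
Remark \ref{rex}(b) applies, with $\mu\asymp|\nu|\asymp\jb{x}^{k}$. We take
$u_{0}=g=0$ and $f^{i}=0$ for $i\geq1$. The space of data consists of the
predictable $f^{0}$ with
$\jb{x}^{\alpha}f^{0}/\mu\in\cL_{p}((0,T)\times\bR^{d})$ (a.s.), with
convergence in probability.

For large $J$ put $R=2^{kJ}$ and $S=J^{3}$. Consider the boxes
$$
[t_{j},t_{j+1}]\times B_{1/4}(l),\qquad t_{j}=jS/R^{2},\quad t_{j+1}\leq T,
\quad2^{J}\leq1+|l|<2^{J+1}.
$$
Their number is $n=2^{J(d+2k+o(1))}$. In such a box $\nu^{l}=R$ and the
other components of $\nu$ vanish. Use the variables $s=R^{2}(t-t_{j})$ and
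$y=R(x-l)$. The processes $W_{s}=R(w^{l}_{t}-w^{l}_{t_{j}})$ attached to
different boxes are independent Wiener processes. Take
$\chi\in C^{\infty}_{0}(B_{1/4})$ equal to one on $B_{1/8}$, and put
$$
\eta(s)=\min(s,1,S-s),\quad\cE_{s}=e^{W_{s}-r_{1}s/2},\quad
\Gamma_{s}(y)=(1+s)^{-d/2}e^{-|y|^{2}/(4+4s)}.
$$
Let $u=\eta(s)\chi(x-l)\cE_{s}\Gamma_{s}(y)$ in each box, and $u=0$
elsewhere. Since $\Gamma$ solves the heat equation, $u$ solves \eqref{eq}
with
$$
f^{0}=\cE_{s}\big(R^{2}\eta'(s)\chi(x-l)\Gamma_{s}(y)
+O(Re^{-R^{2}/(NS)})\big)
$$
in the boxes and $f^{0}=0$ elsewhere.

We have $P(\sup_{s}\cE_{s}>M)\leq M^{-r_{1}}$ and
$P(\sup_{[S-1,S]}\cE>1)\leq e^{-S/N}$. So, with probability tending to one,
in all the boxes $\cE\leq n^{2/r_{1}}$ everywhere and $\cE\leq1$ on
$[S-1,S]$. Also $E\cE_{s}^{p}\leq N$ for $s\leq1$. Therefore
$\iint|\jb{x}^{\alpha}f^{0}/\mu|^{p}dxdt$, divided by
$2^{J\alpha p}nR^{p-d-2}$, is bounded in probability as $J\to\infty$.

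On the other hand, integrate $|Du|^{p}$ over the sets $|y|\leq1$,
$1\leq s\leq S-1$, and note that $\ln^{2}n\leq S-1$. By Lemma \ref{l8},
$\int_{0}^{T}\|Du_{t}\|^{p}dt$ divided by $n^{p/r'}R^{p-d-2}$ tends to
infinity in probability. Since $2^{J\alpha p}n\leq n^{p/r'}$ for large $J$,
the equation cannot be solvable for all data in our space.
\end{proof}

\section{Nonlinear filters}\label{s8}

In the last two sections the letters $b$, $\theta$, $L$ have their usual
filtering meaning. On $[0,T]$ let $z_{t}=(x_{t},y_{t})$, $x_{t}\in\bR^{d}$,
solve
$$
dx_{t}=b(t,z_{t})\,dt+\theta(t,z_{t})\,dw_{t},\qquad
dy_{t}=B(t,z_{t})\,dt+\Theta(t,y_{t})\,dw_{t},
$$
where $w$ is finite dimensional and the coefficients are Borel. We assume
that $x_{0}$ has a conditional density $\pi_{0}$ given $y_{0}$. The completed
filtration generated by $y$ is $\{\cF^{y}_{t}\}$, and $D$ refers to $x$ only.

\begin{assumption}\label{a3}
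The following conditions hold uniformly in $t$.

(i) $\theta$ and $\Theta$ are bounded and Lipschitz in $z$, and the
diffusion matrix of $z$ is uniformly nondegenerate.

(ii) $b$ and $B$ are locally bounded and locally Lipschitz in $z$,
$|Db|\leq K$, and $z_{t}$ does not explode on $[0,T]$.

(iii) Either $r=1$ and $|DB|\leq K$, or $0<r<1$ and $|DB|\leq K(1+|B|)$.
\end{assumption}

The second alternative in (iii) includes the cubic sensor. Evaluating the
coefficients at $(t,x,y_{t})$, put
$$
\Psi=(\Theta\Theta^{*})^{-1/2},\quad a=\tfrac12\theta\theta^{*},\quad
\sigma=\theta\Theta^{*}\Psi,\quad\sfB=\Psi B,\quad
\tilde y_{t}=\int_{0}^{t}\Psi_{s}\,dy_{s},
$$
and $L=a^{ij}D_{i}D_{j}+b^{i}D_{i}$. Zakai's equation is
\begin{equation}\label{zak}
d\bar\pi_{t}=L^{*}_{t}\bar\pi_{t}\,dt
+\big(\sfB^{k}_{t}\bar\pi_{t}-D_{i}(\sigma^{ik}_{t}\bar\pi_{t})\big)
\,d\tilde y^{k}_{t}.
\end{equation}
We understand it as in Definition \ref{dsol}, with $\tilde y$ in place of $w$.

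\begin{theorem}\label{t4}
Let Assumption \ref{a3} hold.

(i) If $\pi_{0}\in X_{r}$ (a.s.), then \eqref{zak} has a unique solution on
$[0,T]$ with initial value $\pi_{0}$. It is $\cF^{y}_{t}$-adapted and
continuous in $\cL_{s}$ for $1\leq s\leq p$. Almost surely $\bar\pi_{t}\geq0$
and $(\bar\pi_{t},1)>0$ for all $t$. For each $t$ and bounded Borel $f$,
\begin{equation}\label{bayes}
E[f(x_{t})\mid\cF^{y}_{t}]=(\bar\pi_{t},f)/(\bar\pi_{t},1)\quad\text{(a.s.)}.
\end{equation}

(ii) Let $r=1$ and let the density $\pi_{0}$ be arbitrary. Then there is an
$\cF^{y}_{t}$-adapted process $\bar\pi\geq0$, continuous in $\cL_{1}$ on
$[0,T]$, with $\bar\pi_{0}=\pi_{0}$ and $(\bar\pi_{t},1)>0$, which satisfies
\eqref{bayes}. On every interval $[\varepsilon,T]$, $\varepsilon>0$, it is a
solution of \eqref{zak} and is continuous in $\cL_{p}$.
\end{theorem}

\begin{remark}
The hypotheses of Theorem 7.1 of \cite{Kr} imply those of (i) with $r=1$.
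For $r=1$ the space $X_{1}$ in (i) cannot be replaced by $X_{s}$ with any
$s>1$, even for the Kalman--Bucy model $dx_{t}=\sqrt2\,dw^{1}_{t}$,
$dy_{t}=x_{t}dt+dw^{2}_{t}$, $y_{0}=0$. Indeed, there $y$ is a Wiener process
under an equivalent measure, and \eqref{zak} is \eqref{cex} with $r=1$. It
remains to apply Theorem \ref{t3}(i) on the Wiener space.
\end{remark}

\section{Proof of Theorem \ref{t4}}\label{s9}

Let $\tau_{m}=T\wedge\inf\{t:|z_{t}|\geq m\}$. Then $\tau_{m}=T$ for large
$m$ (a.s.). The process $\tilde y_{t}-\int_{0}^{t}\sfB_{s}(x_{s})\,ds$ is a
Wiener process. By Girsanov's theorem there is a measure $P_{m}\sim P$,
equal to $P$ on $\cF_{0}$, under which $\tilde y$ coincides on
$[0,\tau_{m}]$ with a Wiener process.

Under $P_{m}$ equation \eqref{zak} has the form \eqref{eq}, with
$\gb^{i}=D_{j}a^{ij}-b^{i}$, $\nu^{k}=\sfB^{k}-D_{i}\sigma^{ik}$, with
$-\sigma$ in place of $\sigma$, and with no other lower-order terms. The
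matrix $2a-\sigma\sigma^{*}$ is a Schur complement in the diffusion matrix
of $z$, so it is uniformly positive. Since $a,\sigma$ are bounded and
Lipschitz in $x$, Assumption \ref{a1} holds. Assumption \ref{a2}\,($r$)
holds with $q>d$, $\nu^{\circ}=\sfB$, $b^{\circ}=0$, $c^{\circ}=0$, and
$\mu^{2}=1+\frac{1-r}{2}|\sfB|^{2}$. By Theorem \ref{t2}, for every initial
value in $X_{r}$ equation \eqref{zak} has a unique solution on each
$[0,\tau_{m}]$, and hence on $[0,T]$. It is continuous in $\cL_{s}$ for
$1\leq s\leq p$.

Take $\phi\in C^{\infty}_{0}(-1,1)$ with $0\leq\phi\leq1$ and $\phi=1$ on
$[0,1/2]$. For $n\geq3$ put $\phi_{n}(x)=\phi(\ln\jb{x}/\ln n)$. For
$0<t\leq\tau_{m}$ we have $|b_{t}(x)|\leq N_{m}\jb{x}$, and therefore
$|L_{t}\phi_{n}|\leq N_{m}/\ln n$.

\begin{lemma}\label{l9}
Let $\tau\leq\tau_{m}$. Let $v$ be continuous in $\cL_{p}$ and satisfy the
definition of a solution of \eqref{zak} on $[0,\tau]$ for test functions
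supported in $B_{n}$. Then
\begin{equation}\label{kato}
E_{m}(|v_{\tau}|,\phi_{n})\leq E(|v_{0}|,\phi_{n})
+\frac{N_{m}}{\ln n}E_{m}\int_{0}^{\tau}\|v_{t}\|_{\cL_{1}}dt,
\end{equation}
and the same holds with $|v|-v$ in place of $|v|$ in the first two terms.
Consequently, solutions with $v_{0}\in X_{r}$ satisfy
$E_{m}\|v_{\tau}\|_{\cL_{1}}\leq E\|v_{0}\|_{\cL_{1}}$, and they are
nonnegative if $v_{0}\geq0$.
\end{lemma}

\begin{proof}
Let $h(v)=(\varepsilon^{2}+v^{2})^{1/2}$. It\^o's formula for
$(h(v_{t}),\phi_{n})$ is justified by mollification in $x$. It gives the
drift
\begin{multline*}
-\big(h'(v)(a^{ij}D_{j}v+\gb^{i}v),D_{i}\phi_{n}\big)\\
-\Big(h''(v)\big[(a^{ij}D_{j}v+\gb^{i}v)D_{i}v
-\tfrac12|\nu v-\sigma^{i\cdot}D_{i}v|^{2}\big],\phi_{n}\Big).
\end{multline*}
In $B_{n}$ the square bracket is at least $-N_{m,n}v^{2}$. Each of
$h''(v)v^{2}$, $h(v)-|v|$, and $|v|-h'(v)v$ lies in $[0,\varepsilon]$.
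Integrating by parts, we see that the drift is at most
$(|v|,L\phi_{n})+N_{m,n}\varepsilon$. Localize, take expectations, and let
$\varepsilon\downarrow0$ to get \eqref{kato}. The same argument applies to
$h(v)-v\geq0$, since $(v,\phi_{n})$ has drift $(v,L\phi_{n})$. For the last
assertion, localize so that $\|v_{t}\|_{\cL_{1}}$ is bounded, let
$n\to\infty$, and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of (i)]
By conditioning on events in $\cF^{y}_{0}$ we may assume that
$\|\pi_{0}\|_{X_{r}}$ is bounded. We use Krylov's theorem for bounded
coefficients (\cite{KrF}; see also Lemma 3.1 and Theorem 3.2 of
\cite{KrF2}). It states that, if Assumption \ref{a3}(i) holds, $b,B$ are
bounded and Lipschitz in $z$, and $E\|\pi_{0}\|_{X}^{p}<\infty$, then the
solution of \eqref{zak} is nonnegative, has finite positive mass, and
satisfies \eqref{bayes}.

Multiply $b$ and $B$ by a smooth compactly supported function equal to one
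for $|z|\leq2n$. Let $z^{n}$ be the resulting diffusion started at $z_{0}$,
and let $u^{n}$ solve its Zakai equation. This system satisfies
Assumption \ref{a3}, so $u^{n}$ is continuous in $\cL_{1}$ and $\cL_{p}$.
Testing its equation with $\phi_{j}$ and letting $j\to\infty$, we get
$$
d(u^{n}_{t},1)=(u^{n}_{t},1)\,\hat\sfB^{n}_{t}\cdot d\tilde y^{n}_{t},\qquad
\hat\sfB^{n}_{t}=E[\sfB^{n}_{t}(x^{n}_{t})\mid\cF^{y^{n}}_{t}].
$$
So $u^{n}$ is $\cF^{y^{n}}_{t}$-adapted. Also $1/(u^{n}_{t},1)$ is a
stochastic exponential with respect to the innovation process
$\tilde y^{n}-\int\hat\sfB^{n}dt$, whence
\begin{equation}\label{mass}
P\big(\inf_{t\leq T}(u^{n}_{t},1)<\varepsilon\big)\leq\varepsilon .
\end{equation}

For $n\geq m$ we have $z^{n}=z$ on $[0,\tau_{m}]$. On this interval $u^{n}$
satisfies \eqref{zak} in $B_{n}$, and its mass is a $P_{m}$-local martingale
starting from one. Apply \eqref{kato} to $u^{n}-\bar\pi$, stopping at time
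$t$ or when $\|\bar\pi\|_{\cL_{1}}$ becomes large. It follows that
$u^{n}_{t}\to\bar\pi_{t}$ in $\cL_{1}(B_{R})$ in probability, for all $t,R$.
By \eqref{bayes}, the proportion of the mass of $u^{n}_{t}$ lying outside
$B_{R}$ has expectation $P(|x^{n}_{t}|\geq R)$, and this tends to
$P(|x_{t}|\geq R)$. Hence
\begin{equation}\label{conv}
u^{n}_{t}\to\bar\pi_{t}\ \text{ in }\cL_{1}\text{ in probability},\qquad
P(z^{n}=z\text{ on }[0,T])\to1 .
\end{equation}

The remaining assertions follow from \eqref{mass} and \eqref{conv}. First,
$u^{n}_{t}$ is a Borel functional of $y^{n}$ on $[0,t]$. The same
functionals of $y$ converge to $\bar\pi_{t}$ in probability, so $\bar\pi_{t}$
is $\cF^{y}_{t}$-measurable. Next, \eqref{mass} passes to $\bar\pi$ on finite
sets of times, and then on $[0,T]$ by continuity. So the mass of $\bar\pi$
stays positive. Finally, for a bounded Borel functional $F$ of the path on
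$[0,t]$, we can pass to the limit in
$$
Ef(x^{n}_{t})F(y^{n})=E\,\frac{(u^{n}_{t},f)}{(u^{n}_{t},1)}\,F(y^{n}),
$$
and this gives \eqref{bayes}.
\end{proof}

\begin{lemma}\label{l10}
Let $r=1$, $\tau=\tau_{m}$, and $\alpha=1+d/p'$. If $v$ solves \eqref{zak},
$v_{0}\geq0$, and $E\|v_{0}\|_{X_{1}}<\infty$, then
$$
P_{m}\big(\cN(t^{\alpha}v)>R\big)\leq N^{*}R^{-1}E\|v_{0}\|_{\cL_{1}} .
$$
\end{lemma}

\begin{proof}
We use the objects of Sections \ref{s5} and \ref{s6} under $P_{m}$, with
$\lambda=\lambda_{3}$. Here $\mu=1$, $n^{l}=\sfB(x^{l}_{t})$, and $V+b$ is
bounded. By Lemma \ref{l9}, $v\geq0$. Put $v^{l}=(v,(\zeta^{l})^{2})$ and
$\bar v^{l}=\sum_{l'\sim l}v^{l'}$. As in Lemma \ref{l4},
$$
dv^{l}=\big(v,(\partial_{t}+L)(\zeta^{l})^{2}\big)dt
+\big(v,\sfB^{k}(\zeta^{l})^{2}+2\zeta^{l}\sigma^{ik}D_{i}\zeta^{l}\big)
d\tilde y^{k}.
$$
Apply Lemma \ref{l6} to $S^{l}=v^{l}+\varepsilon2^{-|l|}\cE^{l}$, with
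constant $I$. We have $S^{l}\eta\leq N^{*}\bar v^{l}$ and, by the
Cauchy--Schwarz inequality,
$$
S^{l}|\xi-n^{l}|^{2}\leq N^{*}(v,\zeta^{l})^{2}/S^{l}\leq N^{*}\bar v^{l}.
$$
Hence, by Lemma \ref{l9}, the processes
$Y^{l,0}=\cM^{l}S^{l}+\varepsilon[\zeta^{l}_{0}v_{0}]_{\lambda}\cE^{l}$ have
total cost $C\leq N^{*}E\|v_{0}\|_{\cL_{1}}+O(\varepsilon)$. Take $Y^{l}$ and
$\psi^{l}=(Y^{l})^{1-p}$ from Lemma \ref{l7}. Then
$\|\zeta^{l}v\|_{\cL_{1}}\leq\bar v^{l}\leq NY^{l}$, and so
$$
\sum_{l}E_{m}\int_{0}^{\tau}\psi^{l}\|\zeta^{l}v\|^{p}_{\cL_{1}}dt
\leq N\sum_{l}E_{m}\int_{0}^{\tau}Y^{l}dt\leq N^{*}C .
$$
The last term of $Y^{l,0}$ makes $\cI_{0}$ finite for the initial value
$v_{0}$. By \eqref{e5} and uniqueness,
$\sum_{l}E_{m}\int_{0}^{\tau}\psi^{l}|\zeta^{l}v|^{p}_{\lambda}dt<\infty$.

The function $u=t^{\alpha}e^{-\lambda t}v$ has zero initial value and the
free term $f^{0}=\alpha t^{\alpha-1}e^{-\lambda t}v$. So its $\cI$ is finite.
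By the Gagliardo--Nirenberg inequality,
$$
\|\zeta^{l}f^{0}\|\leq N|\zeta^{l}u|_{\lambda}^{1-1/\alpha}
\|\zeta^{l}v\|_{\cL_{1}}^{1/\alpha}.
$$
H\"older's inequality and \eqref{e5} now give
$\cI\leq N^{*}\cI^{1-1/\alpha}C^{1/\alpha}$, that is, $\cI\leq N^{*}C$. It
remains to use \eqref{e7} and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of (ii)]
By truncation and mollification choose $\cF^{y}_{0}$-measurable densities
$\pi^{n}_{0}$ with $E\|\pi^{n}_{0}-\pi_{0}\|_{\cL_{1}}\to0$, each having
nonrandom bounds for its support and its Lipschitz constant. Let $v^{n}$
solve \eqref{zak} with initial value $\pi^{n}_{0}$. By Lemma \ref{l9},
$v^{n}$ is a Cauchy sequence in probability in $C([0,T],\cL_{1})$. Apply
Lemma \ref{l10} to the positive and negative parts of
$\pi^{n}_{0}-\pi^{j}_{0}$. It shows that $\cN(t^{\alpha}(v^{n}-v^{j}))\to0$
in probability. So the limit $\bar\pi$ is nonnegative, has the stated
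continuity, and solves \eqref{zak} on each $[\varepsilon,T]$.

After enlarging $\cF_{0}$ by an independent uniform variable, maximal
coupling gives $x^{n}_{0}$ with conditional density $\pi^{n}_{0}$ given
$y_{0}$, such that $P(x^{n}_{0}\neq x_{0})\to0$. Let $z^{n,j}$ be the
diffusion started at $(x^{n}_{0},y_{0})$ whose drifts are cut off at level
$j$ as in the proof of (i). Let $u^{n,j}$ be the solution of its Zakai
equation. It satisfies \eqref{bayes} and \eqref{mass}. Repeat the argument
which led to \eqref{conv} on the event $\{x^{n}_{0}=x_{0}\}\in\cF_{0}$. On
this event, as $j\to\infty$, we get $z^{n,j}=z$ eventually and
$u^{n,j}_{t}\to v^{n}_{t}$ in $\cL_{1}$ in probability. For any finite set
of times, a diagonal sequence $u^{n,j(n)}$ therefore satisfies \eqref{mass}
and \eqref{conv} at those times. The last paragraph of the proof of (i) now
applies.
\end{proof}

\end{document}
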